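\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\done}{\hfill $\Box$\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{Bent Functions with Exponents $(p^k+1)/(p^l+1)$ and Their Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Yang and Tang computed the dual of the Coulter-Matthews bent function $Tr(ax^{(3^k+1)/2})$. We extend their theorem to all functions $Tr(ax^d)$ over $\F_{p^n}$ with $d(p^l+1)\equiv p^k+1\pmod{p^n-1}$, with no restriction on $p$, $n$, $k$, $l$ or $a$. We prove that the bent functions in this family are exactly the binary Gold functions, the Kasami functions, the Coulter-Matthews functions and one class over $\F_{3^6}$. We then give the dual of every nonquadratic one. In particular, we obtain an explicit trace representation of the dual of every Kasami bent function, in which Tribonacci numbers take the place of the Fibonacci numbers of the ternary case. The problem left open by Hu, Yang and Tang is also settled.
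\end{abstract}

\section{Introduction}

Bent functions are the functions whose correlation with affine functions is as small as possible. The Boolean ones go back to Rothaus \cite{Ro76}, and Kumar, Scholtz and Welch carried the notion over to other alphabets \cite{KSW85}. Even for monomials, it is hard to decide which functions are bent and to find their duals.

Let $p$ be a prime, $\omega=\exp(2\pi\sqrt{-1}/p)$, and $Tr$ the trace from $\F_{p^n}$ to $\F_p$. A function $f:\F_{p^n}\rightarrow\F_p$ has the Walsh transform
$$\widehat f(\lambda)=\sum_{x\in\F_{p^n}}\omega^{f(x)-Tr(\lambda x)},$$
and it is bent if $|\widehat f(\lambda)|=p^{n/2}$ for all $\lambda$. Its dual $g$ is then defined by $\widehat f(\lambda)=\epsilon(\lambda)p^{n/2}\omega^{g(\lambda)}$, where $\epsilon(\lambda)=1$ for $p=2$ and $\epsilon(\lambda)^4=1$ for odd $p$. If $\epsilon$ is constant, $f$ is called weakly regular.

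Coulter and Matthews proved that $Tr(ax^{(3^k+1)/2})$ is bent when $a\neq0$ and $\gcd(k,2n)=1$ \cite{CM97}. Weak regularity was established in \cite{HHKWX09}. Hu, Zhang and Shao wrote the dual as a sum over the solutions of an equation between digit sums \cite{HZS17}, and Hu, Yang and Tang solved that equation \cite{HYT17}. Their main theorem consists of two formulas, each with a Fibonacci number of trace terms. The choice between the two depends on a cardinality whose evaluation they left open.

For $p=2$ and $\gcd(n,l)=1$, the Kasami function $Tr(ax^{4^l-2^l+1})$ is bent if and only if $a$ is not a cube \cite{DD04,LL08}. Langevin and Leander expressed its dual through an equation between digit sums \cite{LL08}; see also \cite{LLM08}. We know of no general solution of that equation. Finally, Helleseth and Kholosha found by computer a bent function $Tr(ax^{98})$ over $\F_{3^6}$ which is not weakly regular \cite{HK06}. It is listed as sporadic in \cite{CK25}, which also records the conjecture that all bent monomials in odd characteristic are known.

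In this paper, we treat all exponents $d\geq1$ such that
\begin{equation}\label{eq_d}
d(p^l+1)\equiv p^k+1\pmod{p^n-1}
\end{equation}
for some $k,l\geq0$. The setting of \cite{HYT17} is $p=3$, $l=0$, $\gcd(k,2n)=1$. Theorem \ref{thm_class} lists all bent functions $Tr(ax^d)$ satisfying (\ref{eq_d}), over every finite field. It confirms the above conjecture for these exponents, and it shows that the sporadic function belongs to the same family as the Coulter-Matthews functions. Theorems \ref{thm_CM}, \ref{thm_Kasami} and \ref{thm_98} give the duals of all nonquadratic functions in the list. The first of these is the theorem of \cite{HYT17}, with a short proof and without its case distinction. No computer calculation is used.

Section \ref{sec_pre} translates the problem into one about graphs. Section \ref{sec_general} proves the classification, Section \ref{sec_dual} computes the duals, and Section \ref{sec_con} states what remains open.

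\section{Preliminaries}\label{sec_pre}

Throughout, $Q=p^n$, $a\in\F_Q^*$, $d$ satisfies (\ref{eq_d}), $f(x)=Tr(ax^d)$ and $e=\gcd(n,l)$. A congruence with no stated modulus is modulo $Q-1$. Replacing $(a,d)$ by $(a^p,pd)$ does not change $f$, so we call $d$ and $d'$ equivalent if $d'\equiv p^id$ for some $i$.

\subsection{Stickelberger's Theorem}

For $0\leq j\leq Q-1$ with base $p$ digits $j_i$, $i\in\Z/n$, let $\wt(j)=\sum j_i$ and $\sigma(j)=\prod j_i!$. Let $\varpi=\omega-1$, and let $[x]$ be the Teichm\"uller lift of $x\in\F_Q$. We use Stickelberger's congruence for Gauss sums in the following form.

\begin{proposition}[see \cite{Ax64}]
There are constants $\gamma_j$ such that $\omega^{Tr(x)}=\sum_{j=0}^{Q-1}\gamma_j[x]^j$ for all $x\in\F_Q$, $\gamma_0=1$, and $\gamma_j\equiv\varpi^{\wt(j)}/\sigma(j)\pmod{\varpi^{\wt(j)+1}}$.
\end{proposition}

A pair $(u,v)\neq(0,0)$ with $0\leq u,v\leq Q-1$ is {\em admissible} if $ud+v\equiv0$. Its {\em weight} is $\wt(u)+\wt(v)$. If $p=2$ or $d$ is even, then $\widehat f(\lambda)=\widehat f(-\lambda)$, and summing over $x$ gives
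\begin{equation}\label{eq_W}
\widehat f(\lambda)=Q+(Q-1)\sum_{(u,v)\ \mathrm{admissible}}\gamma_u\gamma_v[a]^u[\lambda]^v.
\end{equation}

\subsection{The Graph of a Pair}

If integers $z_i$, $i\in\Z/n$, satisfy $\sum z_ip^i\equiv0$, then there are unique integers $c_i$ with $z_i=pc_i-c_{i-1}$, namely $c_{i-1}=\sum_{j=0}^{n-1}z_{i+j}p^j/(Q-1)$. These are the carries of the modular add-with-carry algorithm \cite{HX01}.

We regard a pair $(u,v)$ as a graph on $\Z/n$ with $u_i$ copies of the {\em $k$-edge} from $i$ to $i+k$, and $v_i$ copies of the {\em $l$-edge} from $i$ to $i+l$. Thus
$$\deg(i)=u_i+u_{i-k}+v_i+v_{i-l}.$$
The orbits of $i\mapsto i+k$ are called $k$-cycles, and $l$-cycles are defined likewise.

\begin{lemma}\label{lem_deg}
If $(u,v)$ is admissible, then $\deg(i)=p-1+pc_i-c_{i-1}$ with integers $c_i\geq0$, and the weight of $(u,v)$ is $(p-1)(n+\sum c_i)/2$.
\end{lemma}
{\bf Proof. }By (\ref{eq_d}), $\sum\deg(i)p^i\equiv(ud+v)(p^l+1)\equiv0$. Let $c_i$ be the carries of $\deg(i)-(p-1)$. If $c_i$ is minimal, then $0\leq\deg(i)\leq(p-1)(1+c_i)$. So a negative minimum forces $c_i=c_{i-1}=-1$ and $\deg(i)=0$. Repeating this gives $u=v=0$, which is excluded. The weight is half the sum of the degrees. \done

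Hence the least possible weight is $(p-1)n/2$, and it is attained when all degrees are $p-1$. Let
$$H(\lambda)=\sum\frac{a^u\lambda^v}{\sigma(u)\sigma(v)},$$
where the sum is over the admissible pairs with all degrees equal to $p-1$.

\begin{lemma}\label{lem_H}
Let $p=2$ and $n$ be even, or let $p=3$ and $d$ be even. Then $H$ takes values in $\F_p$, and $f$ is bent if and only if $H$ has no zero in $\F_Q$.
\end{lemma}
{\bf Proof. }By (\ref{eq_W}), $\widehat f(\lambda)/\varpi^{(p-1)n/2}$ lies in $\Z[\omega]$ and reduces to $-H(\lambda)$ modulo $\varpi$. If $f$ is bent, this quotient is a unit. If $H$ has no zero, then $|\widehat f(\lambda)|\geq p^{n/2}$ for all $\lambda$, and Parseval's identity forces equality. \done

\section{The General Case}\label{sec_general}

\subsection{The Case of $p=2$}

In this subsection, $p=2$ and $f$ is bent, so $n$ is even. The graphs occurring in $H$ are perfect matchings. Write $H=\sum_vh_v\lambda^v$. Lemma \ref{lem_H} gives
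\begin{equation}\label{eq_h}
h_0=1,\qquad h_v=0\ \mbox{ for all }v\neq0.
\end{equation}

\begin{lemma}\label{lem_odd}
If $n/e$ is odd, then $n\mid l$, so $d$ is equivalent to $2^k+1$.
\end{lemma}
{\bf Proof. }Here $\gcd(2^l+1,Q-1)=1$, so every perfect matching is admissible. Since $h_0\neq0$, the $k$-cycles have even length, and $h_0$ is a product of one nonzero factor for each $k$-cycle. The $2$-adic valuations satisfy $\nu_2(k)<\nu_2(n)\leq\nu_2(l)$.

Suppose that $n\nmid l$, and take $v\equiv1+2^k$. Its two edges cover the four distinct vertices $0,k,l,l+k$. If $l\equiv ik\pmod n$, then $i$ is even. So deleting these vertices cuts one or two $k$-cycles into paths with even numbers of vertices, and each such path has a unique perfect matching. Hence $h_v$ is a power of $a$ times the factors of the other $k$-cycles. This contradicts (\ref{eq_h}). \done

For the rest of the subsection let $n=2Ne$ and $q=2^l$. Put
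$$D=\gcd(q+1,Q-1)=2^e+1,\qquad\theta=(Q-1)/D,\qquad\vartheta=\sum_{i=0}^{N-1}q^{2i}.$$
Then $\theta\equiv(q-1)\vartheta\equiv(2^e-1)\vartheta$ and $q\theta\equiv-\theta$. By (\ref{eq_d}), $D\mid2^k+1$, so $k$ is an odd multiple of $e$. Thus $k\equiv rl\pmod n$ with $r=2\rho+1$ and $0\leq\rho<N$, and
$$d\equiv d_0+t\theta,\qquad d_0=1-q+q^2-\cdots+q^{r-1},$$
for some $t\in\Z/D$. Put $s=1-2t\in\Z/D$.

Every edge stays in a residue class modulo $e$, which we call a {\em layer}. In layer $j$, $0\leq j<e$, we give the vertex $j+il$ the number $i\in\Z/2N$. Then $l$-edges have length $1$ and $k$-edges have length $r$.

A perfect matching $(u,v)$ of layer $0$ satisfies $(ud+v)(q+1)\equiv\vartheta(q+1)$. So $ud+v\equiv\vartheta+\kappa\theta$ with $\kappa\in\Z/D$. We call $1-2\kappa$ its {\em label}, and we use the same labels in the other layers. Rotation by one step multiplies $ud+v$ by $q$, so it changes the sign of the label. A perfect matching with label $\chi_j=1-2\kappa_j$ in layer $j$ has $ud+v\equiv(1+\sum2^j\kappa_j)\theta$. Hence it is admissible if and only if
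\begin{equation}\label{eq_label}
\sum_{j=0}^{e-1}2^j\chi_j\equiv0\pmod D.
\end{equation}

We construct matchings of a layer from permutations $\phi$ of $\Z/N$, by joining $2i$ to $2\phi(i)+1$. The steps $i\to i$ and $i\to i-1$ use $l$-edges, and the long step $i\to i+\rho$ uses a $k$-edge. Let $E_i=q^{2i}-q^{2i-1}$. Compared with $i\to i$, the step $i\to i-1$ adds $-E_i$ to $ud+v$, and the long step adds $E_{i+1}+\cdots+E_{i+\rho}+t\theta$. Since $\sum_{i\in\Z/N}E_i\equiv-\theta$, we obtain the following labels.
\begin{itemize}
\item $M_0$ is given by the identity. Its label is $1$.
\item $M_1$ is given by the cycle $0\to\rho\to\rho-1\to\cdots\to0$, with one long step. Its label is $s$.
\item For $r<N$, $M_2$ is given by this cycle and its translate by $\rho+1$. Its label is $2s-1$.
\item For $t=0$ and $r\geq3$, let $y=\lceil N/\rho\rceil$. Then $M_3$ is given by the cycle which takes the long step $0\to\rho$, descends to $N-(y-1)\rho$, and reaches $N$ by $y-1$ long steps. Its label is $3$.
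\end{itemize}

Let $\delta=\gcd(r,N)$. The $k$-cycles of a layer are the residue classes modulo $\delta$, and $N/\delta$ $k$-edges are needed to cover one of them. We call a perfect matching of a layer {\em rigid} if its $k$-edges cover no whole $k$-cycle. A rigid matching contains $l$-edges and is determined by them.

\begin{lemma}\label{lem_rigid}
Every rigid matching has label $\pm1$.
\end{lemma}
{\bf Proof. }Suppose that a rigid matching has label $\chi\neq\pm1$. The sums $\sum_{j<e}\pm2^j$ represent all nonzero residues modulo $D$. So we can write $1-\chi=\sum\alpha_j2^j$ and $1+\chi=\sum\beta_j2^j$ in $\Z/D$, with $\alpha_j,\beta_j=\pm1$. The numbers
$$\chi_j=\frac{\alpha_j+\beta_j}{2}\,\chi+\frac{\alpha_j-\beta_j}{2}\in\{\pm\chi,\pm1\}$$
satisfy (\ref{eq_label}). Each is the label of a rotation of the given matching or of $M_0$. Using these rigid matchings in the $e$ layers, we get $v\neq0$ and $h_v=a^u$, contrary to (\ref{eq_h}). \done

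\begin{lemma}\label{lem_half}
Let $r=N$, $\bar a=a^{2^{n/2}}$ and $\zeta=a/\bar a$, and let $m$ be the additive order of $s$. Then $\zeta^m\neq1$. Moreover, either $s=\pm1$, or $s=0$ and $N=1$.
\end{lemma}
{\bf Proof. }We have $q^N\equiv2^{n/2}$ and $d_0(q^N-1)\equiv\theta$, so $d(2^{n/2}-1)\equiv s\theta$. The perfect matchings with $v=0$ are $u=j(2^{n/2}-1)$, $1\leq j\leq2^{n/2}$, and they are admissible when $m\mid j$. So $h_0$ is a sum of $(2^{n/2}+1)/m-1$ powers of $\zeta^m$. This number is even, and hence $\zeta^m\neq1$.

Exactly one other matching of a layer has the same $l$-edges as $M_1$, namely its rotation by $N$ steps. Take integers $0\leq A,B<2^e$ with binary digits $A_j,B_j$. In layer $j$ use $M_0$, its rotation by one step, $M_1$, or its rotation by $N$ steps, according as $(A_j,B_j)$ is $(1,0)$, $(0,1)$, $(1,1)$ or $(0,0)$. Condition (\ref{eq_label}) becomes
\begin{equation}\label{eq_AB}
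A-B+s(A+B+2)\equiv0\pmod D.
\end{equation}
The number $v$ and the vector $(A_j-B_j)_j$ determine each other, and every perfect matching with this $v$ arises in this way. Also, $a^u$ is $\zeta^B$ times a nonzero factor depending only on $v$. By (\ref{eq_h}), the sum of $\zeta^B$ over the solutions of (\ref{eq_AB}) with any fixed $v\neq0$ is zero.

Suppose that $s=0$ and $N>1$. All pairs with $A=B$ are solutions, and they share one $v\neq0$. Their sum is $(1+\zeta)^{2^e-1}\neq0$, a contradiction.

Suppose that $s\neq0,\pm1$, and let $c=D/m$. Consider the solutions with $A-B=c$, all of which have $v\neq0$. Here $B$ runs through one residue class modulo $m$ in $[0,2^e-c)$. If $c=1$, this class is neither $-1$ nor $-2$, because $s\neq\pm1$. So there is exactly one solution, a contradiction.

If $c\geq3$, then $2^e-c=cm-c-1\geq m$. Choose $i\geq0$ with $2^im\leq2^e-c<2^{i+1}m$, and keep only the solutions with $B\equiv-(c+1)/2\pmod{2^i}$. For these, $A+B\equiv-1\pmod{2^i}$. So the lowest $i$ digits of $A$ and $B$ are complementary and can be read from $v$. Thus the solutions with a given $v$ are all kept or all discarded, and the sum of $\zeta^B$ over the kept ones is zero. But $B$ now runs through one class modulo $2^im$, so it takes one or two values. The sum is $\zeta^B$ or $\zeta^B(1+\zeta^m)^{2^i}$, again a contradiction. \done

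\begin{lemma}\label{lem_binary}
Either $d$ is equivalent to $2^{n/2}+1$, or $e=1$ and $d$ is equivalent to $q^2-q+1$.
\end{lemma}
{\bf Proof. }Replacing $k$ by $-k$ modulo $n$, and $d$ by an equivalent exponent, we may assume that $r\leq N$.

1) Let $r<N$, so that $\delta\leq N/2$. Then $M_1$ is rigid, and $s=\pm1$ by Lemma \ref{lem_rigid}. Note that $3\neq\pm1$ in $\Z/D$.

If $s=-1$, then $M_2$ has label $-3$ and is not rigid. Its two $k$-edges start at $0$ and $r+1$, so $\delta=1$ and $N=2$. Hence $r=t=1$ and $d\equiv1+\theta\equiv q(q^2-q+1)$.

If $s=1$, then $t=0$. Suppose that $r\geq5$. The $k$-edges of $M_3$ start at $-i(r-1)\equiv i\pmod\delta$ for $0\leq i<y$, and $y\leq\lceil N/2\rceil\leq N-\delta$. So each $k$-cycle contains fewer than $N/\delta$ of them, and $M_3$ is rigid. This is impossible, so $r\leq3$.

2) Let $r=N$. If $s=0$ and $N=1$, then $2d\equiv2+\theta=2^{n/2}+1$. Otherwise $s=\pm1$ by Lemma \ref{lem_half}, so $d\equiv d_0$ or $d\equiv d_0+\theta\equiv q^Nd_0$.

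Since $d=1$ gives a linear function, it remains to consider $d=d_0$ with $r=3$ (now allowing $N=2$) or with $r=N\geq5$. The $k$-edges of $M_3$ then cover one whole $k$-cycle if $\delta=1$, and three if $\delta=r$. The other matchings with the same $l$-edges arise by switching some of these cycles to their other perfect matching. One switch adds
$$(q^r-1)d_0\sum_{i<N/\delta}q^{2ri}=\frac{q^{2Nr/\delta}-1}{q+1}\equiv\frac r\delta\,\theta$$
to $ud+v$. So the label drops by $2$, $4$ or $6$, and it drops by $6$ only when all the cycles are switched.

If $e\geq2$, use $M_3$ in layer $0$ and $M_0$ elsewhere. This satisfies (\ref{eq_label}), because $3+2+\cdots+2^{e-1}=D$. No switched version does, because $D$ is odd and at least $5$. This contradicts (\ref{eq_h}). Hence $e=1$ and $D=3$.

If $r=N\geq5$, then $M_3$ has $v\neq0$, and $h_v=a^u+\bar a^u$ with $u\equiv1+q^{N+1}+q^2$. So $\zeta^{q^2-q+1}=1$. Now $\gcd(q^2-q+1,Q-1)$ divides $\gcd(q^6-1,Q-1)$, which divides $63$. Neither $7$ nor $9$ divides $q^2-q+1$. Hence $\zeta^3=1$, contrary to Lemma \ref{lem_half}. Therefore $r=3$. \done

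\subsection{The Case of Odd $p$}

\begin{lemma}\label{lem_three}
If $p$ is odd and $f$ is bent, then $d$ is even, $n/e$ is odd, $p=3$ and $\gcd(k,e)=1$.
\end{lemma}
{\bf Proof. }Each fibre of $f(x+1)-f(x)$ has the odd size $p^{n-1}$ \cite{KSW85}. If $d$ were odd, the involution $x\mapsto-1-x$ would preserve all $p$ fibres, although it has only one fixed point. So $d$ is even.

If $n/e$ were even, then $p^e+1$ would divide $p^l+1$ and $Q-1$, and hence $p^k+1$. Then $k\equiv l\equiv e\pmod{2e}$, and (\ref{eq_d}) modulo $p^{2e}-1$ would give $p^e-1\mid d-1$. So $n/e$ is odd, and $\gcd(p^l+1,Q-1)=2$.

As in \cite{FL07}, we separate squares from nonsquares. For any nonsquare $\xi$,
\begin{equation}\label{eq_S}
2\widehat f(\lambda)=S_1+S_\xi,\qquad S_c=\sum_{y\in\F_Q}\omega^{Tr(ac^dy^{p^k+1}+c\lambda y^{p^l+1})}.
\end{equation}
Let $e_0=\gcd(k,e)$, and let $G$ be the quadratic Gauss sum of $\F_{p^{e_0}}$. Each $S_c$ comes from a quadratic form over $\F_{p^{e_0}}$, so $S_c=\pm G^{n/e_0+r_c}$, where $r_c$ is the corank.

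Suppose that $p^{e_0}>3$. Either $G$ is real, or $G^2=-p^{e_0}$ and $|G^{r_1}\pm G^{r_\xi}|=2$ forces both coranks to be even. In both cases all values of $\widehat f$ are real multiples of $G^{n/e_0}$. Their sum is $Q$, so they are real. As $\widehat f$ is also even, Fourier inversion shows that $\omega^{f(x)}$ is real. Thus $f=0$, which is not bent. \done

For the rest of the subsection we assume the four conclusions of Lemma \ref{lem_three}, and we put $m=n/e$.

\begin{lemma}\label{lem_square}
If $m>1$ and $f$ is bent, then $e=2$, $k\equiv m\pmod n$ and $a^{4(3^m-1)}=1$.
\end{lemma}
{\bf Proof. }We first find the terms of $H$ of highest algebraic degree. Let $(u,v)$ have all degrees $2$. Then $ud+v$ is a multiple of $(Q-1)/2$. Since $m$ is odd, the pair is admissible if and only if $3^e-1\mid ud+v$.

Let $U_j$ and $V_j$ be the sums of $u_i$ and $v_i$ over $i\equiv j\pmod e$. Then $U_j+U_{j-k}+2V_j=2m$. So $U_j=2U_j'+b$, where $b\in\{0,1\}$ does not depend on $j$. Since $d$ is even and $2d\equiv3^k+1\pmod{3^e-1}$,
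$$ud+v\equiv\sum_{j<e}3^j(U_j'+U_{j-k}'+V_j)=(m-b)\frac{3^e-1}{2}\pmod{3^e-1}.$$
Hence the pair is admissible if and only if every $U_j$ is odd. In particular $\wt(v)\leq n-e$, with equality when every $U_j$ is $1$. We call these the {\em top} pairs.

A top pair has $k$-edges starting at vertices $x_j\equiv jk\pmod e$, $j\in\Z/e$. Write $x_{j+1}=x_j+k+t_jl$ with $t_j\in\Z/m$. The $l$-cycles have odd length $m$, so the numbers $v_i+v_{i-l}$ determine $v$. Every choice of the $x_j$ gives exactly one top pair. Indeed, $x_j+k$ and $x_{j+1}$ divide their $l$-cycle into two arcs. The digits of $v$ are $1,\ldots,1$ on the arc of even length, and $0,2,0,\ldots,2,0$ on the other arc.

The coefficient of this pair in $H$ is therefore $\prod_j\varepsilon(t_j)$. Here $\varepsilon(t)=(-1)^{(t'-1)/2}$ for $0\leq t\leq m$, where $t'$ is the odd one of $t$ and $m-t$. Note that $\varepsilon(t+1)\varepsilon(t-1)=-1$ for $t\neq0$ in $\Z/m$.

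By Lemma \ref{lem_H}, $H^2=1$ modulo $\lambda^Q-\lambda$. Let $\tilde v$ have weight $2(n-e)$. Carries lower the weight, so the coefficient of $\lambda^{\tilde v}$ in $H^2$ comes only from top pairs $(u,v)$, $(u',v')$ with $v_i+v_i'=\tilde v_i$ for all $i$. This coefficient must vanish.

Let $\tilde u=(u_i+u_i')_i$ come from one such decomposition of $\tilde v$. Comparing degrees, any other decomposition gives $\tilde u-\beta$, where $\beta_{i+k}=-\beta_i$ and $\beta$ has sum zero on each class modulo $e$. Every $k$-cycle meets the class of $0$, and $\tilde u\geq\beta$. Hence:

\smallskip\noindent$(*)$ If $\beta\neq0$, then $n$ and $e$ are even, and $\tilde u$ is positive on $i+2k\Z$ for some $i\equiv0\pmod e$.\smallskip

1) Suppose that $n$ is odd or $n\nmid ek$. Choose the $x_j$ so that all $t_j\neq0$ if $e\geq2$. This is possible because only $\sum t_j$ is prescribed. Take the top pairs given by $(x_j)$ and $(x_j+l)$. Then $\tilde v$ is obtained from the digits $2,\ldots,2$ by subtracting $1$ at each $x_j$ and at each $x_j+k$, so there are no carries.

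The support of $\tilde u$ has two points in each class modulo $e$, and the size of $i+ek\Z$ divides $m$. So $(*)$ gives $\beta=0$. The decompositions are therefore given by $(x_j+b_jl)$ and $(x_j+(1-b_j)l)$, with $b_j\in\{0,1\}$. The sign of a decomposition has one factor $-1$ for each $j$ with $b_j\neq b_{j+1}$, so it is $+1$. The coefficient is $2^ea^{\tilde u}\neq0$, a contradiction.

2) Hence $e$ is even and $n\mid ek$. Let $x_j=jk+y_jl$, where $(y_j)=(0,1)$ if $e=2$, and $(y_j)=(0,1,2,1,0,1,\ldots,0,1)$ if $e\geq4$. All $t_j$ are $\pm1$, so this top pair $(u,v)$ has no digit $2$. Take $\tilde v=2v$ and $\tilde u=2u$. If $e\geq4$, then $x_2\neq x_0+2k$, so $\beta=0$ by $(*)$. The coefficient is $a^{2u}\neq0$, a contradiction.

Thus $e=2$ and $k\equiv m\pmod n$. Put $\bar a=a^{3^m}$, $X=a\bar a^{3^l}$ and $Y=\bar aa^{3^l}$. The possible values of $\tilde u-\beta$ at $(0,k+l,l,k)$ are $(2,2,0,0)$, $(1,1,1,1)$ and $(0,0,2,2)$. They have $1$, $4$ and $1$ decompositions, all with sign $+1$. So $0=X^2+4XY+Y^2=(X-Y)^2$. Hence $a/\bar a$ is fixed by $x\mapsto x^{3^l}$ and lies in $\F_9$. It has norm $1$, so $(a/\bar a)^4=1$. \done

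\begin{lemma}\label{lem_six}
Let $m>1$, $e=2$, $k\equiv m\pmod n$ and $a^{4(3^m-1)}=1$. Then $f$ is bent if and only if $m=3$ and $a^{52}=-1$.
\end{lemma}
{\bf Proof. }We can write $a=a_0b$, where $a_0\in\F_9$ and $b$ is a square in $\F_{3^m}$. By (\ref{eq_d}), $d$ is prime to the odd number $(3^m-1)/2$. So $b$ is a $d$-th power, and after scaling $x$ we may assume that $a\in\F_9$. In (\ref{eq_S}), let $\xi$ generate $\F_9^*$. By (\ref{eq_d}) modulo $8$, $\xi^d$ has order $4$. Put $\epsilon_c=ac^d+(ac^d)^3\in\F_3$.

If $a^4=1$, then exactly one of $\epsilon_1$ and $\epsilon_\xi$ is zero. So $|\widehat f(0)|\geq(Q-3^m)/2>3^m$, and $f$ is not bent. Now let $a^4=-1$, so that both are $\pm1$. For $m=3$, this is the condition $a^{52}=-1$.

Let $\lambda\in\F_{3^m}$, $z=\lambda^2$ and $z_i=z^{3^{il}}$ for $i\in\Z/m$. Write $y=y'+\sqrt{-1}\,y''$ with $y',y''\in\F_{3^m}$, and use the conjugates of $y'$ and $y''$ as coordinates. This change of variables is defined over an extension of odd degree, so it preserves ranks and square classes of discriminants. The quadratic form in $S_c$ gets the matrix $\epsilon_cI+J_c\otimes\Lambda$. Here $\Lambda$ is the adjacency matrix of the $m$-cycle with edge weights $\lambda^{3^{il}}$, and
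$$J_c=\begin{pmatrix}c'&-c''\\-c''&-c'\end{pmatrix}\qquad\mbox{for }c=c'+\sqrt{-1}\,c''.$$
Its determinant is $\det(I-\Lambda^2)$ for $c=1$, and $\det(I+\Lambda^2)$ for $c=\xi$.

Let $\Phi(z)=\sum_Z\prod_{i\in Z}(-z_i)$, summed over the subsets $Z$ of $\Z/m$ with no two consecutive elements. Let $\Phi_0$ and $\Phi_1$ be its parts of even and odd degree. Both take values in $\F_3$. In the expansion of $\det(I-X\Lambda)$, a permutation contributes only if it is a product of disjoint transpositions along edges or one of the two full cycles. So
$$\det(I-X\Lambda)=\sum_Z\prod_{i\in Z}(-X^2z_i)+X^m\lambda^{(3^m-1)/2}.$$
It follows that $\det(I\mp\Lambda^2)=\Phi(\pm z)^2\mp\lambda^{3^m-1}$. A form of determinant $\Delta\in\F_3$ in $n$ variables has exponential sum $\Delta(\sqrt{-3})^n$ modulo $(\sqrt{-3})^{n+1}$. Hence
\begin{equation}\label{eq_Phi}
\widehat f(\lambda)/(-3)^m\equiv\Phi_0(z)^2+\Phi_1(z)^2\pmod{\sqrt{-3}}.
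\end{equation}

Let $m=2j+1\geq5$. The polynomial $(1-\Phi_0^2)(1-\Phi_1^2)$ in the $z_i$ has degree $2m-4$. The coefficient of $z_1^2\cdots z_{m-2}^2$ is $1$, since the only set $Z$ of size $j$ inside $\{1,\ldots,m-2\}$ is $\{1,3,\ldots,m-2\}$. Replacing a cube $z_i^3$ by a conjugate of $z$ lowers the degree, so this polynomial is not the zero function. Thus $\Phi_0$ and $\Phi_1$ have a common zero $z$. Then $-z$ is a common zero too, and one of $\pm z$ is a square. By (\ref{eq_Phi}), $f$ is not bent.

Let $m=3$. Then $\Phi_0=1$, so (\ref{eq_Phi}) is never zero. By (\ref{eq_d}), $7\mid d$. Every element of $\F_{3^6}$ has the form $\nu c\lambda$ with $\nu^7=1$, $c\in\F_9^*$ and $\lambda\in\F_{27}$. The substitution $x\mapsto x/(\nu c)$ replaces this argument of $\widehat f$ by $\lambda$, and replaces $a$ by $ac^{-d}$, which again has order $8$. So $H$ has no zero, and $f$ is bent. \done

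We can now state the classification.

\begin{theorem}\label{thm_class}
Let $p$ be any prime, $n\geq1$, $k,l\geq0$ and $a\in\F_{p^n}^*$, and let $d$ satisfy (\ref{eq_d}). Then $Tr(ax^d)$ is bent if and only if one of the following holds.

1) $p=2$, $d$ is equivalent to some $2^j+1$, and $a$ is not a $d$-th power.

2) $p=2$, $d$ is equivalent to $4^j-2^j+1$ with $\gcd(j,n)=1$, and $a$ is not a cube.

3) $p=3$, and $d$ is equivalent to $(3^j+1)/2$ with $\gcd(j,2n)=1$.

4) $p=3$, $n=6$, $d$ is equivalent to $98$, and $a^{52}=-1$.
\end{theorem}
{\bf Proof. }For $p=2$, Lemmas \ref{lem_odd} and \ref{lem_binary} leave only the exponents in 1) and 2). For these, the stated conditions on $a$ are known to be equivalent to bentness \cite{Le06,DD04,LL08}.

For odd $p$, we may assume the conclusions of Lemma \ref{lem_three}. If $m=1$, then $\gcd(k,n)=1$ and $d\equiv(3^j+1)/2$ with $j=k$ or $j=k+n$. Since $d$ is even, $j$ is odd. These functions are bent by \cite{CM97}. If $m>1$, apply Lemmas \ref{lem_square} and \ref{lem_six}. For $(n,k,l)=(6,3,2)$, the solutions of (\ref{eq_d}) are $294=3\cdot98$ and $658\equiv81\cdot98$. Those for $l=4$ are $9$ times these. \done

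\section{The Dual Functions}\label{sec_dual}

The functions in case 1) of Theorem \ref{thm_class} are quadratic, and their duals are known \cite{LL08}. We treat the other three cases in turn.

\subsection{The Case of the Coulter-Matthews Exponents}

Let $n\geq2$, $\gcd(k,2n)=1$, $q=3^k$ and $d=(q+1)/2$. Replacing $k$ by $-k$ modulo $2n$ gives an equivalent exponent. So we may assume that $wk\equiv1\pmod{2n}$ with $0<w<n$. Let $\eta$ be the quadratic character of $\F_Q$. By \cite{HZS17}, the dual is
$$g(x)=\eta(a)\sum\sigma(u)\sigma(v)a^ux^v,$$
summed over the admissible pairs of weight $n+1$. Define
$$C_{-1}=0,\qquad C_0=1,\qquad C_j=xC_{j-1}^q-a^2C_{j-2}^{q^2}.$$

\begin{theorem}\label{thm_CM}
With this notation,
$$g(x)=-Tr\left(\frac{x^2C_{w-1}^q+a^2xC_{w-2}^{q^2}}{a^{1+q+\cdots+q^{w-1}}}\right).$$
\end{theorem}
{\bf Proof. }Give the vertex $ik$ the number $i$. By Lemma \ref{lem_deg}, a pair of weight $n+1$ has a single nonzero carry, equal to $1$. We place it at $0$, and the $n$ rotations produce the trace. Then $2v_i+u_i+u_{i-1}$ is $5$ for $i=0$, $1$ for $i=w$, and $2$ otherwise. For any digits with these degrees, the integers $u=\sum_{i<n}u_iq^i$ and $v=\sum_{i<n}v_iq^i$ satisfy
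$$2(ud+v)=2\sum_{i<n}q^i+3-q^w+u_{n-1}(q^n-1).$$
This is $(1+u_{n-1})(Q-1)$ modulo $2(Q-1)$. So the pair is admissible if and only if $u_{n-1}=1$.

The parity of $u_i$ changes only at $0$ and $w$. Hence $u_i=1$ and $v_i=0$ for $w\leq i<n$, $u_{w-1}=0$, and $(u_0,v_0)$ is $(0,2)$ or $(2,1)$. The vertices from $1$, respectively $2$, to $w-1$ are then partitioned into loops and double edges. The sum over all such partitions of $\{0,\ldots,j-1\}$ is $C_j$. Finally, $\eta(a)a^{q^w+\cdots+q^{n-1}}=a^{-(1+\cdots+q^{w-1})}$. \done

\begin{remark}
Let $0<k,w_0<n$ with $w_0k\equiv1\pmod n$, and let $\mathcal A=\{ik\bmod n:0\leq i<w_0\}$. The open problem of \cite{HYT17} asks for $|\mathcal A\cap\{n-k,\ldots,n-1\}|$. The difference $\lfloor(i+1)k/n\rfloor-\lfloor ik/n\rfloor$ is $1$ if $ik\bmod n\geq n-k$, and $0$ otherwise. So the answer is $(w_0k-1)/n$.
\end{remark}

\subsection{The Case of the Kasami Exponents}

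Let $n=2N\geq4$, $\gcd(l,n)=1$, $q=2^l$, $k=3l$ and $d=q^2-q+1$, and let $a$ be a noncube. Replacing $l$ by $-l$ modulo $n$ gives an equivalent exponent. So we may assume that $wl\equiv1\pmod n$ with $0<w<N$. Write $w=2h+1$.

Give the vertex $il$ the number $i$. Put $x_i=x^{q^i}$ and $a_i=a^{q^i}$ for $i\in\Z/n$. In $a^ux^v$, the edge $\{i,i+1\}$ contributes $x_i$, and the edge $\{i,i+3\}$ contributes $a_i$. Lemma \ref{lem_deg} now reads $\deg(i)=1+2c_i-c_{i-w}$. Let
$$R_i=v_i+u_i-u_{i-1}+u_{i-2}.$$
Then $-1\leq R_i\leq3$ and $R_i+R_{i-1}=\deg(i)$. Moreover, $R_i=-1$ says that $\{i-1,i+2\}$ is present and is the only edge crossing the gap between $i$ and $i+1$.

\begin{lemma}\label{lem_R}
Let $(u,v)$ be admissible of weight at most $N+1$. Then there are $y_i\in\{0,1\}$ with $y_i-y_{i-1}=(-1)^ic_i$ and
\begin{equation}\label{eq_R}
R_i=\begin{cases}2y_i+y_{i-w}-1,&i\mbox{ even},\\2-2y_i-y_{i-w},&i\mbox{ odd}.\end{cases}
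\end{equation}
If the weight is $N$, then $v=0$. If it is $N+1$, then $c_i=1$ at one even and one odd vertex, and $c_i=0$ elsewhere. Conversely, every pair satisfying (\ref{eq_R}) with $y_i\in\{0,1\}$ is admissible.
\end{lemma}
{\bf Proof. }We have $\sum R_iq^i\equiv ud+v$. So $ud+v\equiv0$ if and only if $R_i=1+2b_i-b_{i-w}$ for some integers $b_i$. In that case, uniqueness of carries gives $c_i=b_i+b_{i-1}+1$. Put $y_i=b_i+1$ for even $i$, and $y_i=-b_i$ for odd $i$. This gives both identities, and also the converse.

Since $\sum c_i\leq2$ and $\sum(-1)^ic_i=0$, either $c=0$ or $c$ is as stated. So the maximum of $y$ is attained at an even vertex, the minimum is attained at an odd vertex, and they differ by at most $1$. A maximum above $1$ or a minimum below $0$ would give some $R_i\geq4$. Hence $y_i\in\{0,1\}$. If $c=0$, then $R$ alternates between $-1$ and $2$, which forces $v=0$. \done

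Let $K_j=0$ for $j<0$, $K_0=1$, and
\begin{align*}
K_j&=x_0K_{j-1}^{q^2}+a_0x_1K_{j-2}^{q^4}+a_0a_1a_2K_{j-3}^{q^6}\qquad(j\geq1),\\
P_j&=x_{-1}K_j+a_{-1}a_0x_0K_{j-2}^{q^4}\qquad(j\in\Z).
\end{align*}
We write $\mathbf1_X$ for the indicator function of a set or a vertex $X$.

\begin{lemma}\label{lem_tile}
Consider simple graphs on $\Z$ with edges of lengths $1$ and $3$, and let $j\geq0$. The sum of $a^ux^v$ over the graphs with degrees $\mathbf1_{[0,2j-1]}$ is $K_j$. For the degrees $\mathbf1_{[-1,2j-1]}+\mathbf1_0$, the sum is $P_j$.
\end{lemma}
{\bf Proof. }In the first case, the least vertices must be covered by $\{0,1\}$, or by $\{0,3\},\{1,2\}$, or by $\{0,3\},\{1,4\},\{2,5\}$. In the second case, $-1$ is joined to $0$, or else $-1$ is joined to $2$ and $0$ is joined to both $1$ and $3$. \done

Put $A(i,j)=a_ia_{i+2}\cdots a_j$. For odd $r=2j-1$ with $1\leq r\leq N$, define $G_r=A(r+w-1,n-3)\,Z_r$, where
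\begin{align*}
Z_r&=A(r,w-2)\,(x_rP_j+a_{r-3}a_{r-2}x_{r-1}P_{j-2})\,K_{j-2}^{q^{w+2}}&&(r<w),\\
Z_r&=A(w-1,r-3)\,P_h^{1+q^r}&&(r>w),\\
Z_w&=P_{h+1}K_h^{q^w}+a_{w-3}a_{w-2}x_{w-1}P_{h-1}K_{h-1}^{q^{w+2}}\\
&\qquad+a_{w-1}a_w(x_wP_h+a_{w-3}a_{w-2}P_{h-1})K_{h-2}^{q^{w+4}}.
\end{align*}

\begin{lemma}\label{lem_G}
$G_r$ is the sum of $a^ux^v$ over the admissible pairs with $c=\mathbf1_0+\mathbf1_r$.
\end{lemma}
{\bf Proof. }By Lemma \ref{lem_R}, these are the pairs satisfying (\ref{eq_R}) with $y=\mathbf1_{[0,r-1]}$. Note that $r+w\leq n-2$, and that $R_i=-1$ for even $i\in[r+w,n-2]$. The degrees and one value of $R$ determine $R$. So the pairs are exactly the graphs with $R_{n-2}=-1$ and with degrees
$$1+2(\mathbf1_0+\mathbf1_r)-\mathbf1_w-\mathbf1_{r+w}.$$
The values $R_i=-1$ just noted force the edges giving $A(r+w-1,n-3)$. Remove them, and cut the circle between $-2$ and $-1$. What remains is an arbitrary graph on the line with degrees
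$$\mathbf1_{[-1,r+w-2]}+\mathbf1_0+2\cdot\mathbf1_r-\mathbf1_w.$$
We split it into independent parts and apply Lemma \ref{lem_tile}.

1) Let $r<w$. Then $R_i=-1$ for even $i\in[r+1,w-1]$, which forces the edges giving $A(r,w-2)$. If $r=1$, one of them meets the vertex $w+1$ of degree $0$, in agreement with $K_{-1}=0$. Otherwise two parts remain. The right part has degrees $\mathbf1_{[w+2,r+w-2]}$ and gives $K_{j-2}^{q^{w+2}}$. The left part has degrees $\mathbf1_{[-1,r+1]}+\mathbf1_0+\mathbf1_r$. In it, $r+1$ is joined to $r$, or else $r+1$ is joined to $r-2$ and $r$ is joined to both $r-1$ and $r-3$. This gives the middle factor of $Z_r$.

2) Let $r>w$. Then $R_i=-1$ for odd $i\in[w,r-2]$, which forces the edges giving $A(w-1,r-3)$. The two remaining parts have degrees $\mathbf1_{[-1,w-2]}+\mathbf1_0$ and its translate by $r$. They give $P_h$ and $P_h^{q^r}$.

3) Let $r=w$. For $w=1$ the sum is $P_1=Z_1$. Let $w\geq3$. The only edges that can pass over $w$ are those counted by $u_{w-2}$ and $u_{w-1}$. From $R_{w-1}=R_w=1$ we get
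$$v_{w-1}+u_{w-3}=1+u_{w-2}-u_{w-1},\qquad v_w+u_w=1-u_{w-2}+u_{w-1}.$$
If $(u_{w-2},u_{w-1})=(0,0)$, then $w$ has one edge on each side, and we obtain $P_{h+1}K_h^{q^w}$. The value $(1,0)$ forces $v_{w-1}=u_{w-3}=1$. The value $(0,1)$ forces $v_w=u_w=1$. For $(1,1)$, the vertices $w\pm1$ are already covered, so $u_{w-3}=u_w=1$. In these three cases the remaining left part gives $P_{h-1}$, $P_h$ and $P_{h-1}$, respectively. The right part is a perfect matching of $[w+2,2w-2]$ in the first case, and of $[w+4,2w-2]$ in the other two. Those two cases are impossible for $w=3$, in agreement with $K_{-1}=0$. The total is $Z_w$. \done

\begin{theorem}\label{thm_Kasami}
The dual of the Kasami bent function $Tr(ax^d)$ is
$$g(x)=N+\sum_{\substack{1\leq r<N\\ r\ \mathrm{odd}}}Tr(G_r)+Tr_1^N(G_N).$$
Here $Tr_1^N$ is the trace from $\F_{2^N}$ to $\F_2$, and the last term is omitted if $N$ is even. The algebraic degree of $g$ is $w+1$.
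\end{theorem}
{\bf Proof. }Since $3$ divides $d$ and $Q-1$, we have $\widehat f(0)\equiv1\pmod3$. So $\widehat f(0)=(-2)^N$ and $g(0)=N$ in $\F_2$. By (\ref{eq_W}) and Lemma \ref{lem_R}, $(\widehat f(x)-\widehat f(0))/2^{N+1}$ reduces modulo $2$ to the sum of $a^ux^v$ over the admissible pairs of weight $N+1$ with $v\neq0$. It also reduces to $g(x)-g(0)$.

Rotation by one step preserves admissibility and raises $a^ux^v$ to the power $q$. The support of $c$ is a rotation of $\{0,r\}$ for a unique odd $r\leq N$. This set has $n$ rotations if $r<N$, and $N$ rotations if $r=N$. No term of $G_r$ has $v=0$, so the formula follows from Lemma \ref{lem_G}.

The degree of $G_r$ in the $x_i$ is at most $\min(r,w)+1$. For $r\geq w$ there is exactly one term of degree $w+1$. If $w\geq3$, its variables have the indices
$$-1,0,2,\ldots,w-3\qquad\mbox{and}\qquad r-1,r,r+2,\ldots,r+w-3.$$
The only consecutive indices are $-1,0$ and $r-1,r$. So a term of degree $w+1$ determines the support of $c$, and no two such terms cancel. If $w=1$, the degree is $2$ because $g$ is bent. \done

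\begin{remark}
The number of terms of $K_j$ is the Tribonacci number $T_j=1,1,2,4,7,13,\ldots$ for $j=0,1,2,\ldots$. Put $T_j=0$ for $j<0$, and $L_j=T_j+T_{j-2}$. Before like terms are collected, the number of trace terms in Theorem \ref{thm_Kasami} is
\begin{multline*}
\sum_{j=2}^h(L_j+L_{j-2})T_{j-2}+\Big\lfloor\frac{N-w}{2}\Big\rfloor L_h^2\\
+L_{h+1}T_h+L_{h-1}T_{h-1}+(L_h+L_{h-1})T_{h-2}.
\end{multline*}
\end{remark}

\begin{example}
Let $n=8$ and $l=3$. Then $d=57$, $w=3$ and $G_1=0$. For every noncube $a\in\F_{2^8}$, the dual of $Tr(ax^{57})$ is
$$g(x)=Tr(a^{128}x^{99}+a^{129}x^{42}+a^{161}x^3+a^{137}x^{96}).$$
\end{example}

\subsection{The Case of $\F_{3^6}$}

By the proof of Lemma \ref{lem_six}, after scaling $x$ we may take $f(x)=Tr(ax^{294})$, where $a\in\F_9$ has order $8$.

\begin{theorem}\label{thm_98}
We have $\widehat f(0)=-27$. For $\nu^7=1$, $c\in\F_9^*$ and $\lambda\in\F_{27}^*$, let $\epsilon$ be the trace of $ac^2$ from $\F_9$ to $\F_3$, and let $\tau$ be the trace of $z=\lambda^2$ from $\F_{27}$ to $\F_3$. Then
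$$\widehat f(\nu c\lambda)=\pm27\,\omega^{\epsilon(1-\tau)^2(1-z)^{13}},$$
with the minus sign if and only if $\tau=0$.
\end{theorem}
{\bf Proof. }Since $c^{-294}=c^2$, the substitution in the proof of Lemma \ref{lem_six} reduces us to $\nu=c=1$. We keep the notation of that proof. The sign follows from (\ref{eq_Phi}), whose right side is $1+\tau^2$. At $\lambda=0$ both forms are nondegenerate, so $\widehat f(0)$ is real and equals $-27$.

Let $\lambda\neq0$. The form in $S_\xi$ has determinant $\Phi(-z)^2+1\neq0$, so $S_\xi$ is real. The form in $S_1$ is the orthogonal sum of $\epsilon(I+\Lambda)$ and $\epsilon(I-\Lambda)$, and $\det(I\mp\Lambda)=1-\tau\pm\lambda^{13}$. Its rank is $6$ if $\tau=1$, and $4$ if $z=1$. In both cases $\widehat f(\lambda)$ is real, as claimed.

Otherwise one summand has determinant $-\epsilon(1-\tau)$. The other is singular with a nonzero principal minor $1-z$, so it has rank $2$ and discriminant $(1-z)^{13}$. Reading elements of $\F_3^*$ as $\pm1$, we get
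$$S_1=-27\,\epsilon(1-\tau)(1-z)^{13}\sqrt{-3}.$$
Comparing imaginary parts in (\ref{eq_S}) for $\tau=0$ and $\tau=-1$ gives the exponent. \done

\section{Concluding Remarks}\label{sec_con}

We have determined all bent monomials whose exponent satisfies (\ref{eq_d}), and the duals of the nonquadratic ones. Both results come from reading the terms of the Stickelberger expansion as graphs with prescribed degrees. This reading depends on (\ref{eq_d}), so the classification of arbitrary bent monomials is not addressed here. A smaller open question is to count the trace terms in Theorem \ref{thm_Kasami} after like terms have been collected.

\end{document}
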